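# Finite generation of tautological rings of manifolds with mixed cohomology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Randal-Williams proved that the tautological ring of an even-dimensional manifold is finitely generated if its rational cohomology is entirely even, or is odd apart from the bottom and top degrees and has non-zero Euler characteristic. We prove a more general criterion. It covers all products of such manifolds, and the method also covers some manifolds of Euler characteristic zero. In the other direction, we construct simply connected manifolds, of every even dimension at least 6 and every even Euler characteristic, for which neither the tautological ring nor its pointed version is finitely generated.

## 1. Introduction

Throughout, $W$ is a closed connected oriented smooth manifold of dimension $2n>0$. Cohomology is rational unless stated otherwise. Let
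$$\pi:E=B\mathrm{Diff}^+(W,*)\longrightarrow B=B\mathrm{Diff}^+(W)$$
be the universal bundle. We evaluate each $c\in H^*(BSO(2n))$ on the vertical tangent bundle and put $\kappa_c=\pi_!c$. The tautological ring $R^*(W)\subset H^*(B)$ is generated by the $\kappa_c$. The pointed ring $R^*(W,*)\subset H^*(E)$ is generated by the $\kappa_c$ and the $c$.

Say that $W$ has **property (F)** if $R^*(W)$ is a finitely generated $\mathbb Q$-algebra and $R^*(W,*)$ is a finitely generated $R^*(W)$-module. By [RW1, Proposition 2.1], this holds exactly when every $c$ is integral over $R^*(W)$.

### Previous results

Grigoriev [Gr] proved finite generation for $\#^gS^n\times S^n$ with $n$ odd and $g>1$; see also [GGR]. Randal-Williams [RW1, Theorem A] proved (F) under either of these hypotheses:

* **(H1)** $H^*(W)$ is concentrated in even degrees.
* **(H2)** $H^*(W)$ is concentrated in degrees $0$, $2n$ and odd degrees, and $\chi(W)\ne0$.

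He also found manifolds for which $R^*(W)/\sqrt0$ is not finitely generated [RW1, Theorem C]. They have Euler characteristic zero and dimension $4k+2\geq6$, and can be taken simply connected from dimension 14. He raised the possibility that $R^*(W,*)$ is finitely generated more generally than $R^*(W)$ [RW1, §4.3].

Later work computes or compares tautological rings of particular manifolds and studies homotopical analogues [Ba, Be2, Pr, RW2]. To my knowledge, Theorem A of [RW1] has remained the most general finiteness theorem.

### New results

Call a graded-commutative algebra **odd Koszul** if it is a Koszul algebra whose generators have odd degrees. This class contains $\mathbb Q$ and is closed under tensor products.

It also contains the cohomology ring of every (H2) manifold with non-zero odd cohomology. Indeed, up to regrading this is the cohomology ring of a surface, whose quadratic dual has the single relation $\sum[a_i,b_i]$ as a Gröbner basis.

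**Theorem 1.** *The manifold $W$ has property (F) in each of the following cases.*

* **(a)** *$\chi(W)\neq0$, and $H^*(W)$ is a free module, with a basis of even-degree elements, over an odd Koszul subalgebra.*
* **(b)** *The Euler characteristic or some Pontryagin number of $W$ is non-zero. In addition, either $H^*(W)$ is generated by classes of a single odd degree, or the minimal Sullivan model of $W$ has only odd-degree generators.*
* **(c)** *$\dim H^{\mathrm{ev}}(W)=3$.*

Case (a) contains both (H1) and (H2), and is closed under products. This gives:

**Corollary 2.** *If $W$ has the rational cohomology ring of a finite product of manifolds each satisfying (H1) or (H2), then $W$ has property (F).*

Examples include $\Sigma_g\times\Sigma_h$ and $\Sigma_g\times\mathbb{CP}^k$ for $g,h\ge2$. Their diffeomorphisms need not respect the product structure. By Leray–Hirsch, case (a) also covers complex flag bundles over these products.

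Case (b) allows $\chi(W)=0$. For example, the Fano surface $S$ of a smooth cubic threefold has rational cohomology generated in degree one, Euler characteristic $27$ and signature $-3$ [CG]. So (b) applies to $S\#S\#26T^4$. Case (c) covers $\mathbb{CP}^2\#g(S^1\times S^3)$ for every $g$.

Case (a) comes from a general criterion. Let $(\Lambda Z,d)$ be the minimal Sullivan model of $W$, and let $K$ be an algebraically closed field of characteristic zero. Consider a differential
$$D=d+\theta_1+\theta_2+\cdots\quad\text{on }K\otimes\Lambda Z,\qquad D^2=0,$$
where $\theta_i$ is a $K$-linear derivation of degree $1-2i$. We call its $\mathbb Z/2$-graded homology $A$ a **fixed-point algebra** of $W$.

The name comes from circle actions, where the cohomology of the fixed set arises in this way. Studying that cohomology as a deformation is an idea of Puppe [Pu]. The algebra $A$ is finite-dimensional (§2), and we write $\chi(A)=\dim A_{\rm ev}-\dim A_{\rm odd}$.

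**Theorem 3.** *If every non-zero direct factor of every fixed-point algebra of $W$ has non-zero Euler characteristic, then $W$ has property (F).*

For the Euler class alone, no hypothesis is needed.

**Theorem 4.** *For every $W$, the subalgebra of $R^*(W)$ generated by the classes $\kappa_{e^k}$ is finitely generated, and $e$ is integral over it.*

Finally, we show that $\chi(W)\neq0$ does not suffice for (F).

**Theorem 5.** *Let $2n\ge6$, and let $W$ be a connected sum of products $S^k\times S^{2n-k}$ with $0<k<2n$. Call a summand odd if $k$ is odd. Call it admissible if $k$ is even and the summand is not $S^4\times S^4$.*

1. *If $W$ has an odd summand and an admissible summand, then $R^*(W,*)$ is not integral over $R^*(W)$.*
2. *If $W$ has at least two summands of each kind, then neither $R^*(W)/\sqrt0$ nor $R^*(W,*)/\sqrt0$ is finitely generated.*

Sums of copies of $S^2\times S^{2n-2}$ and $S^3\times S^{2n-3}$ give the examples promised in the abstract. The next corollary explains why cases (a) and (b) use more than Betti numbers.

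**Corollary 6.** *Let $2n\geq6$ and $2n\ne8$. If $\chi(W)$ is even and $W$ satisfies neither (H1) nor (H2), then some manifold with the same Betti numbers fails (F).*

These results do not characterise (F) for all manifolds. In particular, we give no counterexample with $\chi\neq0$ in dimension 4.

## 2. From bundles to finite-dimensional algebras

All algebras are graded-commutative with respect to parity. A finite-dimensional such algebra $A$ over $K$ is a product of local algebras. Its direct factors are the $\varepsilon A$, for even idempotents $\varepsilon$. We write $\operatorname{str}(a)$ for the supertrace of multiplication by $a$.

Let $C=(K\otimes\Lambda Z,D)$ be as above, with homology $A$, and put $H=H^*(W;K)$. Define a multiplicative filtration
$$F_qC=C^{<q}\oplus\{d\text{-cycles of degree }q\}.$$
Since $D^2=0$ implies $d\theta_1+\theta_1d=0$, each $\theta_i$ maps $F_q$ into $F_{q-1}$. So the differential of $\operatorname{gr}C$ is induced by $d$. Taking cohomology classes gives a surjective multiplicative quasi-isomorphism
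$$\operatorname{gr}C\longrightarrow H.\tag{2.1}$$
There is therefore a multiplicative spectral sequence from $H$ to $\operatorname{gr}A$, whose differentials are odd and lower the degree. In particular, $A$ is finite-dimensional and
$$\dim A_{\rm ev}\le\dim H^{\rm ev},\qquad \chi(A)=\chi(W).\tag{2.2}$$

The next proposition replaces the Cayley–Hamilton argument of [RW1]. Its trace formula is the analogue of [RW1, Lemma 2.3].

**Proposition 7.** *Let $S\subset H^{\rm ev}(B)$ be a subalgebra, and suppose that $x\in H^{\rm ev}(E)$ is not integral over $S$. Then there are a field $K$ as above, a homomorphism $\varphi:H^{\rm ev}(B)\to K$, a fixed-point algebra $A$ over $K$, a ring homomorphism $H^{\rm ev}(E)\to A_{\rm ev}$, and an even linear form $\int:A\to K$ with the following properties. Classes and their images in $A$ are denoted by the same letter.*

1. *$\int z=\varphi(\pi_!z)$ for all $z\in H^{\rm ev}(E)$.*
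2. *The pairing $(a,b)\mapsto\int ab$ is non-degenerate, and $\operatorname{str}(a)=\int ea$ for all $a\in A$.*
3. *Some eigenvalue of multiplication by $x$ on $A$ is not integral over $\varphi(S)$.*

**Proof.** *Step 1: monodromy.* Let $\Gamma$ be the image of $\pi_1B$ in $GL(H^*(W;\mathbb Z)/\text{torsion})$. Let $E'\to B'$ be the pullback of $\pi$ to the corresponding $\Gamma$-cover of $B$.

As a subgroup of some $GL_N(\mathbb Z)$, the group $\Gamma$ has finite rational cohomological dimension. The multiplicative spectral sequence of $E'\to E\to B\Gamma$ thus has finitely many non-zero columns. Hence the kernel of $H^*(E)\to H^*(E')$ is nilpotent. Similar arguments appear in [GGR, §§2–3].

*Step 2: models.* Let $\Omega$ be a minimal Sullivan model of $B'$, so $\Omega^0=\mathbb Q$. The group $\pi_1B'$ acts trivially on the finite-dimensional space $H^*(W)$. By [Ha, 20.3 and 20.6], the bundle therefore has a relative Sullivan model $M=\Omega\otimes\Lambda Z$ with fibre $(\Lambda Z,d)$, and base changes of $M$ model pullbacks. In particular, the tensor powers of $M$ over $\Omega$ model the fibre powers of $E'$ over $B'$.

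We need fibre integration at chain level; compare [Pr, §3.1]. Let
$$M'=\Omega\otimes\bigl((\Lambda Z)^{<2n}\oplus\{d\text{-cycles of degree }2n\}\bigr).$$
The $\Omega^1$-component of the differential of $M$ consists of degree-zero derivations of $\Lambda Z$ commuting with $d$. So $M'$ is a dg submodule. Filtering by degree in $\Omega$ shows that $M'\to M$ is a quasi-isomorphism.

These derivations are locally nilpotent by the Sullivan condition, so they vanish on the line $H^{2n}(W)$. Evaluation on $[W]$ is therefore a chain map $M'\to\Omega$. Since $M$ is semifree over $\Omega$, its identity lifts up to homotopy to $M'$. Composing gives an $\Omega$-linear chain map
$$\Pi:M\longrightarrow\Omega$$
of degree $-2n$, which induces evaluation on $[W]$ on the fibre. Filtering by base degree gives the Serre spectral sequence [Ha, §20]. Hence $\Pi$ and its base changes induce fibre integration.

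*Step 3: specialisation.* Let $I\subset M$ be the ideal generated by the odd elements and their differentials. We claim that the kernel of the ring homomorphism $H^{\rm ev}(M)\to M/I$ consists of nilpotent elements.

An even cocycle in $I$ has the form
$$\sum u_jv_j+\sum a_i\,db_i,$$
with $u_j,v_j,b_i$ odd and $a_i$ even. It is cohomologous to $\sum u_jv_j-\sum(da_i)b_i$. This is a finite sum of commuting elements of square zero, which proves the claim.

The elements $f(x)$, for monic polynomials $f$ over $S$, form a multiplicative set not containing zero. So none of them is nilpotent. By Step 1 and the claim, their images in $M/I$ are non-zero.

Choose a prime ideal avoiding these images. It gives a homomorphism $\psi:M\to M/I\to K$ to an algebraically closed field, such that $\psi(x)$ is not integral over the image of $S$. Let $\varphi$ be induced by $\psi|_\Omega$, and put
$$C=K\otimes_\Omega M,\qquad A=H(C).$$

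Since $\psi$ kills odd elements, the differential of $C$ has the form $d+\theta_1+\cdots$. So $A$ is a fixed-point algebra. The map $\Pi$ induces $\int$, and (1) holds. The map $\psi$ induces a $K$-algebra homomorphism $A\to K$, so $\psi(x)$ is an eigenvalue of $x$. This proves (3).

*Step 4: the trace formula.* Let $\Delta\in H^{2n}(E'\times_{B'}E')$ be the class of the fibrewise diagonal. Its restriction to the diagonal is $e$. The projection formula gives
$$(\mathrm{pr}_{13})_!(\Delta_{12}\Delta_{23})=\Delta.\tag{2.3}$$
Represent $\Delta$ by a cocycle in $M\otimes_\Omega M$, and define a chain map $\tau:C\to C$ by
$$\tau(a)=(\mathrm{id}\otimes\textstyle\int)\bigl(\Delta\cdot(1\otimes a)\bigr).$$

The degree-preserving part of $\tau$ is the same construction for the single fibre $W$, which induces the identity on $H$. Its other parts lower degree by at least two. So $\tau$ preserves the filtration and is invertible on $A$. By (2.3), $\tau^2=\tau$ on $A$. Therefore $\tau=\mathrm{id}$ on $A$.

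Write the image of $\Delta$ in $A\otimes A$ as $\sum u_i\otimes v_i$, with $u_i$ and $v_i$ of equal parity. We have shown that $b=\sum u_i\int v_ib$ for all $b\in A$. This proves non-degeneracy. For even $a$ it also gives
$$\operatorname{str}(a)=\sum(-1)^{|u_i|}\int v_iau_i=\int a\sum u_iv_i=\int ea.$$
For odd $a$ both sides vanish. ∎

## 3. Proofs of Theorems 3, 4, 1(b) and 1(c)

We use the following lemma from [BCES]; see also [RW1, Lemma 3.2].

**Lemma 8.** *Let $m_1,\dots,m_r$ be integers all of whose non-empty subsums are non-zero. Then $\mathbb Q[y_1,\dots,y_r]$ is integral over the subalgebra generated by the polynomials $\sum_i m_iy_i^k$ for $k\ge1$.*

**Proof.** At a common zero over $\overline{\mathbb Q}$, group together the equal non-zero coordinates. The Vandermonde determinant shows that there are none. So the polynomials generate an ideal of finite codimension. The graded Nakayama lemma now shows that $\mathbb Q[y_1,\dots,y_r]$ is a finite module over the subalgebra. ∎

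**Proof of Theorem 3.** Suppose that a characteristic class $x$ is not integral over $R=R^*(W)$, and apply Proposition 7. Let $\lambda_1,\dots,\lambda_r$ be the distinct eigenvalues of $x$ on $A$. Let $m_i$ be the Euler characteristics of their generalised eigenspaces.

Every sum of these eigenspaces is a direct factor of $A$, so the $m_i$ satisfy the hypothesis of Lemma 8. Moreover,
$$\sum m_i\lambda_i^k=\operatorname{str}(x^k)=\varphi(\kappa_{ex^k}).$$
Thus every $\lambda_i$ is integral over $\varphi(R)$, contradicting Proposition 7(3). ∎

**Proof of Theorem 4.** Let $S$ be generated by the $\kappa_{e^k}$. Suppose that $e$ is not integral over $S$, and apply Proposition 7.

If $a\in A$ is nilpotent, then $\int eab=\operatorname{str}(ab)=0$ for every $b$, so $ea=0$. Hence $e$ can be invertible in a local factor of $A$ only if that factor is $K$. Every non-zero eigenvalue of $e$ therefore has positive multiplicity $m_i$. Apply Lemma 8 to these eigenvalues, using $\operatorname{str}(e^k)=\varphi(\kappa_{e^{k+1}})$. They are all integral over $\varphi(S)$, a contradiction.

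So there is an equation $e^N=\sum_{j<N}s_je^j$ with $s_j\in S$. Multiplying by powers of $e$ and integrating shows that the $s_j$ and the $\kappa_{e^j}$ with $j<N$ generate $S$. ∎

For the next two proofs, suppose again that a characteristic class $x$ is not integral over $R$, and take the data of Proposition 7. In particular $A\neq0$. The binomial theorem gives the following observation.

**(∗)** Suppose a $K$-linear form $\ell$ on $A$ satisfies $\ell(1)\in\mathbb Q^\times$ and $\ell(x^k)\in\varphi(R)$ for all $k$. If $\lambda\in K$ and $\ell((\lambda-x)^N)=0$ for some $N$, then $\lambda$ is integral over $\varphi(R)$.

**Proof of Theorem 1(b).** We first show that $A$ is local. If $Z$ is concentrated in odd degrees, every element of $K\otimes\Lambda Z$ is a scalar plus a nilpotent, so this is clear.

Suppose instead that $H$ is generated by $H^k$ with $k$ odd. A first non-zero differential in the spectral sequence from $H$ to $\operatorname{gr}A$ would send some element of $H^k$ to a non-zero scalar. This would force $A=0$. So $\operatorname{gr}A=H$. Then $A$ is generated by odd elements and is again local.

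Thus $x$ has a single eigenvalue $\lambda$, and $\lambda-x$ is nilpotent. Choose $c\in H^{2n}(BSO(2n))$ with non-zero characteristic number. Applying (∗) to $\ell(a)=\int ca$ gives a contradiction. ∎

**Proof of Theorem 1(c).** By Poincaré duality $\dim H^{\rm odd}$ is even, so $\chi(A)=\chi(W)$ is odd. By the proof of Theorem 3, there is a decomposition $A=A_1\times A_2$ with $A_2\ne0$ and $\chi(A_2)=0$. Necessarily $A_1\neq0$.

A factor with one-dimensional even part equals $K$. Indeed, products of its odd elements are nilpotent scalars, hence zero, and the pairing is non-degenerate. Since $\dim A_{\rm ev}\le3$, it follows that $A_1=K$ and $\dim(A_2)_{\rm ev}=2$. The algebra $A_2$ is local, since otherwise it would be $K\times K$.

For even $a$, the supertrace $\operatorname{str}(a)$ is therefore the component of $a$ in $A_1=K$. So the eigenvalue of $x$ on $A_1$ is $\varphi(\kappa_{ex})$, and that of $e$ is $e_1=\varphi(\kappa_{e^2})$.

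The form $\ell(a)=\int(e-e_1)a$ vanishes on $A_1$. Since $\pi_!1=0$, it satisfies
$$\ell(1)=\chi(W),\qquad \ell(x^k)=\varphi(\kappa_{ex^k}-\kappa_{e^2}\kappa_{x^k}).$$
By (∗), the eigenvalue of $x$ on $A_2$ is also integral over $\varphi(R)$, a contradiction. ∎

## 4. Proof of Theorem 1(a)

Let $O\subset H$ be the odd Koszul subalgebra, with scalars extended to $K$, and put $P=H/O^+H$. Then $P$ is even and $\chi(W)=\chi(O)\dim P$, so $\chi(O)\ne0$. By Theorem 3 it suffices to prove the following.

**Proposition 9.** *The Euler characteristic of every non-zero direct factor of a fixed-point algebra $A=H(C)$ is a positive integer multiple of $\chi(O)$.*

In this section, algebras carry both a parity and a non-negative *weight*. Only parity affects signs. Differentials are odd and preserve weight. On $H$, weight is cohomological degree.

### 4.1. A resolution of $H$

Since $O$ is Koszul, the Chevalley–Eilenberg complex of its Koszul dual Lie algebra is a resolution
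$$(\Lambda Y,\delta)\xrightarrow{\ \simeq\ }O;$$
see [Be1]. Here $Y$ is purely odd and of positive weight, and $\delta Y\subset\Lambda^2Y$.

For a linear form $\lambda$ on $Y$, let $\iota_\lambda$ be the odd derivation of $\Lambda Y$ extending it.

**Lemma 10.** *If $\iota_\lambda\delta y=0$ for all $y\in Y$, then $\lambda=0$.*

**Proof.** Otherwise write $Y=Y_0\oplus Ky$ with $Y_0=\ker\lambda$. The hypothesis says that $\delta Y\subset\Lambda^2Y_0$. So $\Lambda Y$ is the mapping cone of multiplication by $u=\delta y$ on $\Lambda Y_0$.

Since $O$ is finite-dimensional, so is $H(\Lambda Y_0)/uH(\Lambda Y_0)$. The element $u$ is nilpotent, because $Y_0$ is odd. Hence $H(\Lambda Y_0)$ is finite-dimensional. The mapping cone then has Euler characteristic zero, contradicting $\chi(O)\ne0$. ∎

Adjoin generators $X$ of positive weight, first to obtain a surjection onto $H$ and then to kill homology. This extends $\Lambda Y\to H$ to a semifree resolution
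$$(\Lambda,\delta)=(\Lambda X\otimes\Lambda Y,\delta)\xrightarrow{\ \simeq\ }H.$$
Write $\delta=\delta_0+\delta_1+\cdots$, where $\delta_i$ raises word length in $Y$ by $i$. The complex $O\otimes_{\Lambda Y}\Lambda$ is a free resolution of the free $O$-module $H$. Therefore
$$H(\Lambda X,\delta_0)=\operatorname{Tor}^O(K,H)=P.\tag{4.1}$$
The map $\delta_1$ induces a differential on $P\otimes\Lambda Y$. Since $Y$ has positive weight, this differential has the form
$$\delta_1=1\otimes\delta+(\text{terms lowering the weight of the }P\text{-factor}).\tag{4.2}$$

### 4.2. Transferring the deformation

This step is a version of the filtered model construction of Halperin and Stasheff [HS].

Let $\mathcal C=\bigoplus_qF_qC$ be the Rees algebra. An even variable $s$ of weight one acts by the inclusions $F_q\subset F_{q+1}$. Then $\mathcal C$ is free over $K[s]$, with $\mathcal C/s=\operatorname{gr}C$ and $\mathcal C/(s-1)=C$.

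Put $G=K[s]\otimes\Lambda$. We construct a $K[s]$-linear differential $\partial\equiv\delta\pmod s$ on $G$, and a quasi-isomorphism of algebras $f:G\to\mathcal C$.

Lift $\Lambda\to H$ through (2.1) to a quasi-isomorphism $f_0:\Lambda\to\operatorname{gr}C$. Start with $\partial=\delta$ and any algebra map $f$ lifting $f_0$. Suppose that, for some $k\geq1$,
$$\partial^2\equiv s^k\alpha,\qquad Df-f\partial\equiv s^k\beta\pmod{s^{k+1}}.$$
Then $\alpha$ and $\beta$ are derivations satisfying $\delta\alpha=\alpha\delta$ and $d\beta+\beta\delta=-f_0\alpha$. So $(\alpha,\beta)$ is a cycle in the mapping cone of
$$(f_0)_*:\operatorname{Der}(\Lambda,\Lambda)\to\operatorname{Der}(\Lambda,\operatorname{gr}C).$$
This cone is acyclic, because $\Lambda$ is semifree and $f_0$ is a quasi-isomorphism.

Changing $\partial$ and $f$ on generators by $s^k\xi$ and $s^k\eta$ changes $(\alpha,\beta)$ by the boundary $(\delta\xi+\xi\delta,\ d\eta-\eta\delta-f_0\xi)$. So both errors can be made to vanish modulo $s^{k+1}$.

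The process terminates in each weight. The resulting $f$ is a quasi-isomorphism modulo $s$, hence a quasi-isomorphism by induction on weight. Setting $s=1$ is exact on graded $K[s]$-modules, so
$$A\cong H(G)/(s-1).$$

### 4.3. Straightening the differential

Let $J\subset G$ be the ideal generated by $Y$.

**Lemma 11.** *After a change of generators congruent to the identity modulo $s$, we have $\partial Y\subset J^2$.*

**Proof.** Suppose that $\partial Y\subset J^2+s^kG$, which holds for $k=1$. Write
$$\partial y\equiv q(y)+s^k\bigl(a(y)+l(y)\bigr)\pmod{s^{k+1}},$$
where $q(y)\in J^2$, $a(y)\in(\Lambda X)_{\rm ev}$ and $l(y)\in(\Lambda X)_{\rm odd}\otimes Y$.

We have $q(y)\equiv\delta y\pmod s$ and $\partial(J^2)\subset J^2+s^kJ$. So the equation $\partial^2y=0$, read modulo $J^2+s^{k+1}G$, gives
$$\delta_0a(y)=0,\qquad \iota_a\delta y+\delta_1a(y)+\delta_0l(y)=0.\tag{4.3}$$
Here $\iota_a$ is the odd derivation sending $y$ to $a(y)$ and $X$ to zero.

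Let $\bar a(y)\in P$ be the class of $a(y)$. By (4.3),
$$\iota_{\bar a}\delta y+\delta_1\bar a(y)=0\quad\text{in }P\otimes Y.$$
If $\bar a\ne0$, let $w$ be the largest weight of $P$ in which $\bar a$ has a non-zero component $\bar a_w:Y\to P_w$. By (4.2), $\iota_{\bar a_w}\delta y=0$ for all $y$. Composing with a suitable linear form on $P_w$ contradicts Lemma 10.

Thus $a(y)=\delta_0b(y)$ for some $b(y)\in\Lambda X$. Replace each basis element $y$ by $y-s^kb(y)$. Since $2k\ge k+1$, the new generators satisfy the same inductive hypothesis, now with $a=0$.

In these generators, (4.3) says that $\delta_0l(y)=0$. By (4.1), $\Lambda X$ has no odd homology, so $l(y)=\delta_0h(y)$ with $h(y)\in\Lambda X\otimes Y$. Replacing $y$ by $y-s^kh(y)$ gives $\partial Y\subset J^2+s^{k+1}G$.

All substitutions can be chosen to preserve weight and parity, so the process terminates in each weight. ∎

### 4.4. Proof of Proposition 9

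By Lemma 11, $J$ is a differential ideal. Put $\widetilde P=H(G/J)$. The reduction of $G/J$ modulo $s$ has the even homology $P$. By the long exact sequence, $s$ is surjective on $\widetilde P_{\rm odd}$ and injective on $\widetilde P_{\rm ev}$. Since weights are non-negative, $\widetilde P$ is even and free over $K[s]$, with $\widetilde P/s=P$.

The $J$-adic filtration of $G$ is finite in each weight. Because $\partial Y\subset J^2$, it gives a multiplicative spectral sequence
$$\mathcal E_1=\widetilde P\otimes\Lambda Y\ \Longrightarrow\ H(G).$$
Its first differential reduces modulo $s$ to (4.2).

**Claim.** *Let $N\subset\widetilde P$ be a graded $K[s]$-submodule such that $\widetilde P/N$ is torsion-free and $N\otimes\Lambda Y$ is a subcomplex of $\mathcal E_1$. Then $H(N\otimes\Lambda Y)$ is finitely generated over $K[s]$. After setting $s=1$, its Euler characteristic is $\chi(O)\operatorname{rank}N$.*

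Modulo $s$, the complex is the subcomplex $(N/sN)\otimes\Lambda Y$ of (4.2). Filter it by the weight of the first factor. This is a finite filtration, whose associated graded is a sum of $\operatorname{rank}N$ copies of $(\Lambda Y,\delta)$. So the homology modulo $s$ is finite-dimensional, with Euler characteristic $\chi(O)\operatorname{rank}N$.

The long exact sequence for multiplication by $s$, together with graded Nakayama, gives finite generation. The same sequence identifies this Euler characteristic with the even rank minus the odd rank of $H(N\otimes\Lambda Y)$. This proves the claim.

Taking $N=\widetilde P$ shows that $\mathcal E_2$ is finitely generated over $K[s]$. So the induced filtration on $H(G)$ is finite. Now set $s=1$ and write $\bar P=\widetilde P/(s-1)$. We obtain a multiplicative spectral sequence
$$\bar{\mathcal E}_1=\bar P\otimes\Lambda Y\ \Longrightarrow\ A,$$
with finite-dimensional second page. The kernel of $A\to\bar P$ is nilpotent.

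Let $\varepsilon\in A$ be a non-zero idempotent. Its image $\bar\varepsilon\in\bar P$ is non-zero and is a permanent cycle. Multiplication by $\bar\varepsilon$ splits off a spectral sequence converging to $\varepsilon A$. Hence
$$\chi(\varepsilon A)=\chi(\bar\varepsilon\bar{\mathcal E}_2).$$

Let $N\subset\widetilde P$ be spanned by the homogeneous elements whose image lies in $\bar\varepsilon\bar P$. Then $\widetilde P/N$ is torsion-free and $N/(s-1)=\bar\varepsilon\bar P$. Moreover, $N\otimes\Lambda Y$ is a subcomplex, since it is spanned by the homogeneous elements mapping into the subcomplex $\bar\varepsilon\bar{\mathcal E}_1$. The claim gives
$$\chi(\varepsilon A)=\chi(O)\dim(\bar\varepsilon\bar P).$$
This proves Proposition 9, and with it Theorem 1(a). ∎

## 5. Counterexamples

As in [RW1, §4.3], we exploit cancellation between Euler characteristics. The additional ingredient is a family of bundles whose Pontryagin classes vary along one section while staying fixed along another.

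Let $L$ be the hyperplane line bundle on a complex projective space, and put $t=c_1(L)$.

**Lemma 12.** *Let $a\geq2$ be even, and let $m$ satisfy $4m>a$ and $2m+3>a$. For each $N\ge a/2$, there are infinitely many integers $\gamma$ for which some oriented rank $2m$ bundle $\xi$ over $\mathbb{CP}^N$ satisfies*
$$p(\xi)=1+\gamma t^{2m},\qquad (\xi\oplus\mathbb R^3)|_{\mathbb{CP}^{a/2}}\text{ is trivial}.$$

**Proof.** The map $f_\ell:[z_j]\mapsto[z_j^\ell]$ preserves the skeleta of $\mathbb{CP}^N$. It acts on $H^{2i}$, with any coefficients, by $\ell^i$.

The homotopy fibre of
$$(p_1,\dots,p_{m-1},e):BSO(2m)\to\prod_{i=1}^{m-1}K(\mathbb Z,4i)\times K(\mathbb Z,2m)$$
has finite homotopy groups. So the finitely many obstructions to lifting $(0,\dots,0,t^m)$ can be killed in turn by precomposing with maps $f_\ell$. This gives $\xi$ with $p(\xi)=1+e(\xi)^2=1+\gamma t^{2m}$ and $\gamma\ne0$.

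Suppose that $\xi\oplus\mathbb R^3$ is trivial over $\mathbb{CP}^{i-1}$, where $i\le a/2$. Over $\mathbb{CP}^i$ it then comes from an element of the stable group $\pi_{2i}BSO(2m+3)$. If $i$ is even, this element is detected by $p_{i/2}$, which vanishes because $i/2<m$. If $i$ is odd, the element has order at most two and is killed by pulling back along $f_2$.

By induction we obtain one bundle as required, with $\gamma\neq0$. Its pullbacks under all the $f_\ell$ give infinitely many values of $\gamma$. ∎

### 5.1. Formulas for $\kappa$-classes

The classes $p_I$ and $ep_I$, where $p_I$ runs over the monomials in $p_1,\dots,p_n$, form a basis of $H^*(BSO(2n))$. Under fibrewise connected sum along sections with normal bundle $T$, one has [RW2, Corollary 2.5]
$$\begin{aligned}\kappa_{p_I}(E_1\#E_2)&=\kappa_{p_I}(E_1)+\kappa_{p_I}(E_2),\\ \kappa_{ep_I}(E_1\#E_2)&=\kappa_{ep_I}(E_1)+\kappa_{ep_I}(E_2)-2p_I(T).\end{aligned}\tag{5.1}$$

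If the vertical tangent bundle of a bundle with fibre $F$ is stably the pullback of $T$, then $\kappa_{p_I}=0$ and $\kappa_{ep_I}=\chi(F)p_I(T)$. This applies to $S(T\oplus\mathbb R)$. It also applies to the fibre product $S(V'\oplus\mathbb R)\times S(V''\oplus\mathbb R)$, for an oriented splitting $T=V'\oplus V''$. We therefore have the following operation.

**(†)** Suppose a section has normal bundle $T=V'\oplus V''$, with $\operatorname{rank}V'=k$. Then we can add a summand $S^k\times S^{2n-k}$ to the fibre along that section. This leaves $\kappa_{p_I}$ unchanged and adds $2(-1)^kp_I(T)$ to $\kappa_{ep_I}$.

### 5.2. Twisted summands

Choose admissible summands $S^{a_i}\times S^{2n-a_i}$ of $W$, with $a_i\le n$. Here $i=1$ for part 1 of Theorem 5, and $i=1,2$ for part 2. Put
$$a=\max a_i,\qquad m=n-1-a/2.$$
Then $2m+3>a$. Also $4m>a$, because $n\ge3$ and $(n,a)\ne(4,4)$.

Fix $r$, and choose bundles $\xi_i$ over $\mathbb{CP}^{r+a/2}$ as in Lemma 12, with parameters $\gamma_i$. Over $\mathbb{CP}^r$, define
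$$T_0=L^{\oplus a/2}\oplus\mathbb R^{2m+2},\qquad T_i=L^{\oplus a/2}\oplus\xi_i\oplus\mathbb R^2.$$
With $\gamma_0=0$, their total Pontryagin classes are
$$p(T_i)=(1+t^2)^{a/2}(1+\gamma_it^{2m}).\tag{5.2}$$

Let $X_i=S(L^{\oplus a_i/2}\oplus\mathbb R)\to\mathbb{CP}^r$, with sections $0$ and $\infty$. Collapsing the section $\infty$ gives the Thom space $\mathbb{CP}^{r+a_i/2}/\mathbb{CP}^{a_i/2-1}$. In it, one fibre of $X_i$ is $\mathbb{CP}^{a_i/2}/\mathbb{CP}^{a_i/2-1}$.

A trivialisation of $\xi_i\oplus\mathbb R^3$ over $\mathbb{CP}^{a/2}$ therefore produces a bundle $\eta_i$ over $X_i$. It is trivial on the fibres and on the section $\infty$, and it restricts to $\xi_i\oplus\mathbb R^3$ on the section $0$. Form
$$Q_i=S\bigl(\eta_i\oplus L^{\oplus(a-a_i)/2}\bigr)\longrightarrow X_i\longrightarrow\mathbb{CP}^r.$$

This is a smooth bundle with fibre $S^{a_i}\times S^{2n-a_i}$. Unit vectors in the trivial summands over $\infty$ and $0$ give arbitrarily many disjoint sections with normal bundles $T_0$ and $T_i$ respectively.

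The vertical Pontryagin classes of $Q_i$ are pulled back from $X_i$. The vertical Euler class of $X_i$ is dual to the sum of its two sections, since $a_i$ is even. Integrating in two stages gives
$$\kappa_{p_I}(Q_i)=0,\qquad\kappa_{ep_I}(Q_i)=2p_I(T_0)+2p_I(T_i).$$

Now pull everything back to a flag bundle over $\mathbb{CP}^r$ on which the $\xi_i$ split into oriented plane bundles. This is injective on rational cohomology. Each $T_i$ then has oriented splittings of all ranks, because it contains $\mathbb R^2$. It also has an orientation-reversing automorphism, so all the connected sums below can be made compatibly with orientations.

Start with $S(T_0\oplus\mathbb R)$, and attach the $Q_i$ along sections with normal bundle $T_0$. By (5.1), the resulting bundle has
$$\kappa_{p_I}=0,\qquad \kappa_{ep_I}=2p_I(T_0)+\sum_{i\geq1}2p_I(T_i).$$
Using small discs, we retain as many sections of each type as we need.

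### 5.3. Proof of Theorem 5

*Part 1.* Use (†) to add one odd summand along a section of type $T_1$. Add all remaining summands along sections of type $T_0$. We obtain a $W$-bundle with
$$\kappa_{p_I}=0,\qquad\kappa_{ep_I}=\chi(W)p_I(T_0).$$
These expressions do not depend on $\gamma_1$. Along a remaining section of type $T_1$, however,
$$p_m=\left(\binom{a/2}{m}+\gamma_1\right)t^{2m}.$$

Suppose that $p_m$ satisfies a monic equation of degree $N$ over $R^*(W)$. We may take the equation homogeneous. Choose $r\ge2mN$. Evaluating on our bundles shows that a fixed monic rational polynomial vanishes at infinitely many values of $\binom{a/2}{m}+\gamma_1$. This is impossible.

*Part 2.* Add two odd summands along sections of type $T_2$, and all remaining summands along sections of type $T_0$. Mark a further section of type $T_0$. Then
$$\kappa_{p_I}=0,\qquad \kappa_{ep_I}=\chi(W)p_I(T_0)+2p_I(T_1)-2p_I(T_2).$$
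By (5.2), $p_I(T_i)=f_I(\gamma_i)t^{|p_I|/2}$ for polynomials $f_I$ independent of $r$. We claim that the assignments
$$\begin{gathered}p_I\mapsto f_I(0),\qquad ep_I\mapsto0,\qquad\kappa_{p_I}\mapsto0,\\ \kappa_{ep_I}\mapsto\chi(W)f_I(0)+2f_I(u)-2f_I(v)\end{gathered}$$
define a ring homomorphism $R^*(W,*)\to\mathbb Q[u,v]$.

Indeed, take a homogeneous relation among these generators, and choose $r$ larger than its degree. The corresponding polynomial in $u,v$ vanishes at all permitted pairs $(\gamma_1,\gamma_2)$. These pairs form a product of two infinite sets, so the polynomial is zero.

The $f_I$ span the polynomial ring in one variable, as the powers of $p_m$ show. So $R^*(W)$ and $R^*(W,*)$ both have image
$$\mathbb Q[u^k-v^k:k\ge1]\subset\mathbb Q[u,v].$$
Modulo $(u-v)^2$, these generators become $kv^{k-1}(u-v)$. They are linearly independent, and all their pairwise products vanish. The image is therefore not finitely generated. It is reduced, so it is a quotient of both $R^*(W)/\sqrt0$ and $R^*(W,*)/\sqrt0$. ∎

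### 5.4. Proof of Corollary 6

If $\chi(W)$ is even, so is the middle Betti number. The Betti numbers of $W$ are then those of a connected sum of products of two spheres. If (H1) and (H2) both fail, either Theorem 5(1) applies to this sum, or it is a single product $S^k\times S^{2n-k}$ with $k$ odd.

In the latter case, split $L\oplus\mathbb R^{2n-2}$ over $\mathbb{CP}^\infty$ as $V'\oplus V''$ with $\operatorname{rank}V'=k$. All $\kappa$-classes of $S(V'\oplus\mathbb R)\times S(V''\oplus\mathbb R)$ vanish. But $p_1$ restricts to the non-nilpotent class $t^2$ on a section. So $p_1$ is not integral over the tautological ring; compare [GGR, Theorem 1.2]. ∎
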